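\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gfun}{\mathcal{G}}
\newcommand{\Efun}{\mathcal{E}}
\newcommand{\Ffun}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eP}{e_{\mathrm{P}}}
\newcommand{\psiP}{\psi_{\mathrm{P}}}
\newcommand{\phiP}{\varphi_{\mathrm{P}}}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the persistence of the spectral gap\\
for the Landau--Pekar equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
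Feliciangeli, Rademacher and Seiringer proved that along low-energy solutions of
the Landau--Pekar equations, the spectral gap of the effective Hamiltonian never
drops much below its value at the Pekar minimizer. We give a short proof of
their theorem by taking a weak limit in the linear eigenvalue equation. It uses
neither the nondegeneracy of the Pekar minimizer nor concentration-compactness.
\end{abstract}

\section{Introduction and Main Results}
\label{sec:intro}

In the model of Landau and Pekar \cite{LP}, a polaron consists of an electron
with wave function $\psi_t\in H^1(\R^3)$ and a classical polarization field
$\varphi_t\in L^2(\R^3)$. The field creates a potential well for the electron,
and at strong coupling this well changes slowly. One expects the electron to
follow the ground state of the well for as long as the ground state energy stays
away from the rest of the spectrum. It was shown in \cite{FRS} that at low energy
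this separation lasts forever. The purpose of this note is to prove that result
by elementary means.

For a coupling constant $\alpha>0$, the Landau--Pekar equations read
\begin{equation}\label{eq:LP}
i\partial_t\psi_t=h_{\varphi_t}\psi_t,\qquad
i\alpha^2\partial_t\varphi_t=\varphi_t+\sigma_{\psi_t},
\end{equation}
where
\begin{equation}
h_\varphi=-\Delta+V_\varphi,\quad
V_\varphi=2(2\pi)^{3/2}\Re\,(-\Delta)^{-1/2}\varphi,\quad
\sigma_\psi=(2\pi)^{3/2}(-\Delta)^{-1/2}|\psi|^2 .
\end{equation}
We write
\begin{equation}
e(\varphi)=\inf\spec h_\varphi,\qquad
\Lambda(\varphi)=\inf\big(\spec h_\varphi\setminus\{e(\varphi)\}\big)-e(\varphi)
\end{equation}
for the bottom of the spectrum and the gap above it. The energy of a pair
$(\psi,\varphi)\in H^1(\R^3)\times L^2(\R^3)$ is
\begin{equation}\label{eq:G}
\Gfun(\psi,\varphi)=\langle\psi,h_\varphi\psi\rangle+\|\varphi\|_2^2
=\Efun(\psi)+\|\varphi+\sigma_\psi\|_2^2 ,
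\end{equation}
with $\Efun(\psi)=\|\nabla\psi\|_2^2-\|\sigma_\psi\|_2^2$. Minimizing first over
the electron and then over the field gives
\begin{equation}\label{eq:F}
\Ffun(\varphi)=\inf_{\|\psi\|_2=1}\Gfun(\psi,\varphi)=e(\varphi)+\|\varphi\|_2^2,
\qquad \eP=\inf_{\varphi\in L^2(\R^3)}\Ffun(\varphi).
\end{equation}

Two published results are needed already to state the theorem. They are the only
facts about the model that we take from the literature.
\begin{enumerate}
\item[(A)] (Frank and Gang \cite[Lemma 2.1]{FG}.) For all $\alpha>0$ and all
initial data in $H^1(\R^3)\times L^2(\R^3)$, the system \eqref{eq:LP} has a unique
global solution. Along it, $\|\psi_t\|_2$ and $\Gfun(\psi_t,\varphi_t)$ are
constant.
\item[(B)] (Lieb \cite{L77}.) One has $-\infty<\eP<0$, and on $\{\|\psi\|_2=1\}$
the functional $\Efun$ has a minimizer $\psiP$, unique up to translations and a
constant phase. By \eqref{eq:G}, the pairs with $\|\psi\|_2=1$ and
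$\Gfun(\psi,\varphi)=\eP$ are therefore exactly
\[
\big(e^{i\theta}\psiP(\,\cdot\,-y),\ \phiP(\,\cdot\,-y)\big),\qquad
\theta\in\R,\ y\in\R^3,\qquad\text{where } \phiP=-\sigma_{\psiP}.
\]
\end{enumerate}
The following is \cite[Theorem 1.1]{FRS}.

\begin{theorem}\label{thm:gap}
Let $0<\Lambda<\Lambda(\phiP)$. There is an $\eps_\Lambda>0$ with the following
property. Whenever $(\psi_0,\varphi_0)\in H^1(\R^3)\times L^2(\R^3)$ satisfies
$\|\psi_0\|_2=1$ and $\Gfun(\psi_0,\varphi_0)\le\eP+\eps_\Lambda$, the
corresponding solution of \eqref{eq:LP} obeys
\begin{equation}
\Lambda(\varphi_t)\ge\Lambda\qquad\text{for all } t\in\R \text{ and } \alpha>0 .
\end{equation}
\end{theorem}

The proof consists of three short lemmas, given in Section~\ref{sec:lemmas} and
combined in Section~\ref{sec:proofs}. We first compare it with earlier work and
state a consequence.

\paragraph{Earlier arguments.}
Since the energy is conserved, the task is to show that a field of almost minimal
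energy is close to a translate of $\phiP$. In \cite{FRS} this follows from a
global quadratic lower bound on $\Ffun$, which is derived from one on $\Efun$.
The latter rests on a second order expansion of $\Efun$, on Lenzmann's
nondegeneracy theorem \cite{Len}, and on the compactness, up to translations, of
all minimizing sequences of $\Efun$. For Theorem~\ref{thm:gap} alone one can drop
the first two ingredients and argue as in the orbital stability theory of
Cazenave and Lions \cite{CL}. The work then lies in the compactness theorem. Its
usual proof, by concentration-compactness \cite{Lions} (see also \cite{GHW}),
first excludes vanishing. It then shows that no mass is lost in the limit, by
splitting the sequence and its nonlocal energy and applying a strict
subadditivity inequality.

\paragraph{The present argument.}
We work with minimizing sequences $\varphi_n$ of $\Ffun$ instead, and take for
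$\psi_n$ an exact ground state of $h_{\varphi_n}$. One estimate on the eigenvalue
equation shows that these sequences are bounded and that $\psi_n$ does not tend
to zero uniformly. After translations, $\psi_n$ thus has a nonzero weak limit,
which is an eigenfunction for the limiting field. An eigenvalue does not depend
on the normalization of the eigenfunction, so a loss of mass would be harmless,
and nothing has to be split.

The use of translations to produce a nonzero weak limit goes back to Lieb
\cite{L83}. The closest precedent for our argument is the work of Gontier and
Van Den Bosch \cite[Section 4.1]{GV} on the existence of optimal potentials for
Dirac operators. They too bound eigenfunctions from below in $L^\infty$,
translate, and pass to the weak limit in the eigenvalue equation. Our
contribution is to apply this device to $\Ffun$, where it gives strong
convergence of the fields and replaces all three ingredients of \cite{FRS} listed
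above. For sums of eigenvalues of Schr\"odinger operators, optimizing sequences
of potentials are analyzed in \cite{FGL} by a bubble decomposition.

\paragraph{Estimates for the adiabatic theorem.}
In \cite[Corollaries 1.2 and 1.3]{FRS}, Theorem~\ref{thm:gap} is used to extend
the adiabatic theorem of \cite{LRSS} and the norm approximation of \cite{LMRSS}
to longer times. Apart from Theorem~\ref{thm:gap}, the quadratic lower bounds
enter these applications only through three estimates that are linear in the
excess energy (see \cite[Eqs.~(3.1) and (3.3)]{FRS}). These also have a direct
proof.

\begin{corollary}\label{cor:est}
In Theorem~\ref{thm:gap} one can choose $\eps_\Lambda$ such that, in addition,
$h_{\varphi_t}$ has a normalized ground state $\psi_{\varphi_t}$, unique up to a
phase, and
\begin{equation}\label{eq:est}
\|\Im\varphi_t\|_2^2\le\|\varphi_t+\sigma_{\psi_{\varphi_t}}\|_2^2\le\eps,\qquad
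\min_{\theta\in\R}\|\psi_t-e^{i\theta}\psi_{\varphi_t}\|_{H^1}^2\le C_\Lambda\,\eps
\end{equation}
for all $t\in\R$ and $\alpha>0$. Here $\eps=\Gfun(\psi_0,\varphi_0)-\eP$, and
$C_\Lambda$ depends only on $\Lambda$.
\end{corollary}

The two applications are therefore independent of the nondegeneracy theorem as
well. We do not recover the quadratic lower bounds themselves, nor the
information they give on the size of $\eps_\Lambda$ as
$\Lambda\uparrow\Lambda(\phiP)$. Neither is part of Theorem~\ref{thm:gap}.

\section{Properties of Ground States and of the Pekar Functional}
\label{sec:lemmas}

The letters $c$ and $C$ stand for positive universal constants, which need not be
the same in different places.

\subsection{Preliminaries}

Functions in $H^2(\R^3)$ are identified with their continuous representatives.
We use two Sobolev inequalities,
\begin{equation}\label{eq:sob}
\|V_\varphi\|_6\le C\|\varphi\|_2,\qquad
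\|\psi\|_\infty\le C\big(\|\psi\|_2+\|\Delta\psi\|_2\big).
\end{equation}
By the first one, $V_\varphi 1_{\{|V_\varphi|>\delta\}}\in L^2(\R^3)$ for every
$\delta>0$. Hence $h_\varphi$ is self-adjoint on $H^2(\R^3)$ and bounded below,
and its essential spectrum is $[0,\infty)$ \cite[Theorem X.15 and Section
XIII.4]{RS}. By the min-max principle \cite[Section XIII.1]{RS},
\begin{equation}\label{eq:minmax}
e_1(\varphi)=\sup_{u\in L^2}\ \inf\big\{\langle\psi,h_\varphi\psi\rangle:
\psi\in H^1(\R^3),\ \|\psi\|_2=1,\ \psi\perp u\big\}
\end{equation}
is the second negative eigenvalue of $h_\varphi$, counted with multiplicity, if
there is one, and is zero otherwise. Consequently
\begin{equation}\label{eq:gap}
\Lambda(\varphi)\ge e_1(\varphi)-e(\varphi),
\end{equation}
with equality if $e(\varphi)$ is a simple negative eigenvalue.

Equality holds for $\varphi=\phiP$. Indeed, $e(\phiP)\le\eP<0$, and every
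normalized ground state $\psi$ of $h_{\phiP}$ has $\Gfun(\psi,\phiP)=\eP$. So
$(\psi,\phiP)$ is one of the pairs in (B), and $y=0$ because a nonzero function
in $L^2(\R^3)$ has no nonzero period.

The functions $e$, $e_1$ and $\Ffun$ are invariant under translations of
$\varphi$. All the a priori bounds we need are contained in the next lemma.

\begin{lemma}[Bounds on ground states]\label{lem:bounds}
If $\Ffun(\varphi)\le\eP/2$, then $h_\varphi$ has a ground state $\psi$ with
$\|\psi\|_2=1$, and
\begin{equation}
\|\varphi\|_2+\|\psi\|_{H^2}\le C,\qquad \|\psi\|_\infty\ge c .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=-e(\varphi)$. The hypothesis says that
\begin{equation}\label{eq:lambda}
\lambda\ge\|\varphi\|_2^2+|\eP|/2 .
\end{equation}
In particular $e(\varphi)$ lies below the essential spectrum, so there is a
$\psi\in H^2(\R^3)$ with $\|\psi\|_2=1$ and
$(-\Delta+\lambda)\psi=-V_\varphi\psi$. We take the squared norm of both sides
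and drop the cross term $2\lambda\|\nabla\psi\|_2^2$. By H\"older's inequality,
\eqref{eq:sob} and \eqref{eq:lambda},
\begin{equation}
\|\Delta\psi\|_2^2+\lambda^2\le\|V_\varphi\psi\|_2^2
\le\|V_\varphi\|_6^2\,\|\psi\|_3^2\le C\lambda\,\|\psi\|_\infty^{2/3}.
\end{equation}
The left side is at least $\frac12\lambda(\|\Delta\psi\|_2+\lambda)$. Dividing by
$\lambda$ and using \eqref{eq:sob} again, we get
\begin{equation}\label{eq:key}
\|\Delta\psi\|_2+\lambda\le C\|\psi\|_\infty^{2/3}
\le C\big(1+\|\Delta\psi\|_2\big)^{2/3}.
\end{equation}
Since $2/3<1$, this bounds $\|\Delta\psi\|_2$ and $\lambda$, and then
\eqref{eq:lambda} bounds $\|\varphi\|_2$. Since $\lambda\ge|\eP|/2$, the first
inequality in \eqref{eq:key} bounds $\|\psi\|_\infty$ from below.
\end{proof}

\subsection{A perturbative bound on the second eigenvalue}

As in \cite[Lemma 2.4]{FRS}, we compare eigenvalues by the min-max principle. The
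definition of $\eP$ supplies the required operator inequality.

\begin{lemma}\label{lem:e1}
If $\|\varphi-\phiP\|_2\le1$, then
$e_1(\varphi)\ge e_1(\phiP)-C\|\varphi-\phiP\|_2$.
\end{lemma}

\begin{proof}
Write $\varphi=(1-s)\phiP+s\chi$ with $s=\|\varphi-\phiP\|_2$ and
$\|\chi-\phiP\|_2=1$. By \eqref{eq:F}, $h_\chi\ge\eP-\|\chi\|_2^2\ge-C$. Hence
\begin{equation}
h_\varphi=(1-s)h_{\phiP}+s\,h_\chi\ge(1-s)h_{\phiP}-Cs .
\end{equation}
The claim follows from \eqref{eq:minmax} and $e_1(\phiP)\le0$.
\end{proof}

\subsection{Minimizing sequences}

\begin{lemma}[Convergence of the fields]\label{lem:conv}
If $\Ffun(\varphi_n)\to\eP$, then there are $y_n\in\R^3$ such that a subsequence
of $\varphi_n(\,\cdot\,+y_n)$ converges to $\phiP$ in $L^2(\R^3)$.
\end{lemma}

\begin{proof}
For large $n$, Lemma~\ref{lem:bounds} provides a ground state $\psi_n$ of
$h_{\varphi_n}$. Translating $\varphi_n$ and $\psi_n$ together, we arrange that
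$|\psi_n(0)|\ge c/2$. The bounds of the lemma allow us to pass to a subsequence
along which
\begin{equation}
\varphi_n\rightharpoonup\varphi\ \text{ in } L^2(\R^3),\qquad
\psi_n\rightharpoonup\psi\ \text{ in } H^2(\R^3),
\end{equation}
and along which $\|\varphi_n\|_2$ converges. Then
$e(\varphi_n)=\Ffun(\varphi_n)-\|\varphi_n\|_2^2$ also has a limit, which we
call $E$.

By \eqref{eq:sob}, evaluation at a point is a bounded linear functional on
$H^2(\R^3)$. Thus $\psi_n\to\psi$ pointwise, and $\psi\ne0$ because
$|\psi(0)|\ge c/2$. The $\psi_n$ are uniformly bounded, so for
$f\in C_c^\infty(\R^3)$ dominated convergence gives $f\psi_n\to f\psi$ in
$L^{6/5}(\R^3)$. Moreover $V_{\varphi_n}\rightharpoonup V_\varphi$ in $L^6(\R^3)$,
since $\varphi\mapsto V_\varphi$ is real-linear and bounded from $L^2$ to $L^6$.
Therefore $\int fV_{\varphi_n}\psi_n\to\int fV_\varphi\psi$. Testing the equation
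$h_{\varphi_n}\psi_n=e(\varphi_n)\psi_n$ against $f$ and letting $n\to\infty$, we
obtain
\begin{equation}
h_\varphi\psi=E\psi .
\end{equation}
Together with the weak lower semicontinuity of the norm, this yields
\begin{equation}\label{eq:chain}
\eP\le\Gfun\big(\psi/\|\psi\|_2,\varphi\big)=E+\|\varphi\|_2^2
\le E+\lim_{n\to\infty}\|\varphi_n\|_2^2=\lim_{n\to\infty}\Ffun(\varphi_n)=\eP .
\end{equation}
Both inequalities are thus equalities. From the second,
$\|\varphi_n\|_2\to\|\varphi\|_2$, so that $\varphi_n\to\varphi$ strongly. From
the first and (B), $\varphi$ is a translate of $\phiP$. One more translation,
independent of $n$, completes the proof.
\end{proof}

\begin{remark}
The compactness in Lemma~\ref{lem:conv} does not come from Lieb's theorem. The
strong convergence to a minimizer was obtained from $-\infty<\eP<0$ alone, and
uniqueness served only to identify the limit.
\end{remark}

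\section{Proof of the Main Results}
\label{sec:proofs}

The dynamics enters only through the conservation laws in (A). They give
\begin{equation}\label{eq:cons}
\Ffun(\varphi_t)\le\Gfun(\psi_t,\varphi_t)=\Gfun(\psi_0,\varphi_0)
\qquad\text{for all } t\in\R \text{ and } \alpha>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By \eqref{eq:cons} and \eqref{eq:gap}, it suffices to find $\eps_\Lambda>0$ such
that, for all $\varphi\in L^2(\R^3)$,
\begin{equation}\label{eq:static}
\Ffun(\varphi)\le\eP+\eps_\Lambda\quad\Longrightarrow\quad
e_1(\varphi)-e(\varphi)\ge\Lambda .
\end{equation}
Suppose there is none. Then there are $\varphi_n$ with $\Ffun(\varphi_n)\to\eP$
and $e_1(\varphi_n)-e(\varphi_n)<\Lambda$. By Lemma~\ref{lem:conv} and
translation invariance we may assume that $\varphi_n\to\phiP$ in $L^2(\R^3)$.
Then $e(\varphi_n)=\Ffun(\varphi_n)-\|\varphi_n\|_2^2$ tends to
$\eP-\|\phiP\|_2^2=e(\phiP)$, and Lemma~\ref{lem:e1} gives
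\begin{equation}
\Lambda\ge\liminf_{n\to\infty}\big(e_1(\varphi_n)-e(\varphi_n)\big)
\ge e_1(\phiP)-e(\phiP)=\Lambda(\phiP).
\end{equation}
This contradicts the choice of $\Lambda$.
\end{proof}

It remains to derive the additional estimates \eqref{eq:est}.

\begin{proof}[Proof of Corollary~\ref{cor:est}]
Choose $\eps_\Lambda\le|\eP|/2$ such that \eqref{eq:static} holds, and abbreviate
$(\psi,\varphi)=(\psi_t,\varphi_t)$. By \eqref{eq:cons} and \eqref{eq:static},
$e(\varphi)$ is a simple eigenvalue with a gap of at least $\Lambda$ above it.
By Lemma~\ref{lem:bounds}, $\|\varphi\|_2\le C$. From \eqref{eq:G} and
\eqref{eq:cons} we get
\begin{equation}
\eP+\|\varphi+\sigma_{\psi_\varphi}\|_2^2\le\Gfun(\psi_\varphi,\varphi)
=\Ffun(\varphi)\le\eP+\eps .
\end{equation}
As $\sigma_{\psi_\varphi}$ is real-valued, this proves the first two inequalities
in \eqref{eq:est}.

For the third, fix the phase of $\psi_\varphi$ so that
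$a=\langle\psi_\varphi,\psi\rangle\in[0,1]$, and put $u=\psi-\psi_\varphi$. Then
\begin{equation}
\Lambda(1-a^2)\le\langle\psi,(h_\varphi-e(\varphi))\psi\rangle
=\Gfun(\psi,\varphi)-\Ffun(\varphi)\le\eps ,
\end{equation}
so $\|u\|_2^2=2(1-a)\le2\eps/\Lambda$. Since $e(\varphi)<0$ and
$h_\varphi-e(\varphi)$ annihilates $\psi_\varphi$, we also have
$\langle u,h_\varphi u\rangle\le\langle u,(h_\varphi-e(\varphi))u\rangle\le\eps$.
Finally, by \eqref{eq:F},
\begin{equation}
-\Delta=2h_\varphi-h_{2\varphi}\le2h_\varphi+4\|\varphi\|_2^2-\eP\le2h_\varphi+C ,
\end{equation}
and hence $\|\nabla u\|_2^2\le2\eps+C\eps/\Lambda$.
\end{proof}

\end{document}
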